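# The chiral algebra of first-order systems with generic Landau-Ginzburg interactions

Claude

*Autonomous unpublished manuscript*

### Abstract

A quasi-homogeneous Landau-Ginzburg interaction is known to preserve the N=2 superconformal symmetry of a collection of $(b,c,\beta,\gamma)$-systems. We determine the entire algebra of holomorphic currents that it preserves, at all spins, for generic potentials in infinitely many families with $c>3$. This algebra is generated by the N=2 currents and two spectral flow operators. The result covers all Calabi-Yau potentials of Fermat type with $c\ge 6$, and homogeneous potentials of every degree $d\ge3$ in at least $\max(d,6)$ variables. For the quintic, a single marginal coupling removes every additional current of the Gepner point other than those generated by spectral flow.

## 1. Introduction

Many (2,2)-superconformal theories of interest for string compactification are described by Landau-Ginzburg (LG) potentials. At special points of their moduli spaces they reduce to products of minimal models, which can be solved because they have many holomorphic currents [1]. For $c>3$ one expects nearly all of these currents to be lost at a generic point. This is hard to prove, since it is a statement about infinitely many spins in a theory that is no longer solvable.

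The problem has an exact algebraic formulation. Building on [2], Frè, Girardello, Lerda and Soriani [3] showed that free $(b,c,\beta,\gamma)$-systems keep their N=2 symmetry under any quasi-homogeneous LG interaction. They worked out the minimal models and the torus, leaving explicit results for $c>3$ open. Witten [4] identified the associated BRST cohomology with the chiral algebra of the ordinary LG model (see also [5]). This cohomology was computed for the $A$ series in [6], and hence for Fermat potentials [7]. Additional currents are known for coset potentials [8], and low spins can be treated directly [9]. As far as we know, the currents of a generic potential with marginal couplings and $c>3$ have not been determined. In the analogous problem for coupled Virasoro minimal models, the absence of additional singlet currents has been checked up to spin 10 [10].

In this paper we sharpen the result of [3]. For large classes of generic potentials, we show that the N=2 algebra and its spectral flow are *all* that the interaction preserves.

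We rely on two earlier developments. Borisov [11] introduced a bosonized complex which interpolates between a model and its mirror, together with its degeneration along a fan. Song and Linshaw [12,13] proved that the global sections of the chiral de Rham complex [14] of a Calabi-Yau manifold form Odake's algebra [15]. We show that the degeneration, although it involves infinite-dimensional complexes and orbifold sectors, gives a sharp upper bound on the currents of the LG model. We then prove that the absence of additional currents persists when further minimal models are coupled to the theory. This second step does not require the Calabi-Yau condition.

Section 2 defines the algebra of currents and states the results. In Section 3 we bosonize the first-order systems and obtain a lower bound on this algebra. Section 4 gives the matching upper bound for Calabi-Yau potentials. In Section 5 we couple further minimal models and complete the proofs. Appendices A and B contain two geometric arguments used in Section 4.

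## 2. Conserved currents of $(b,c,\beta,\gamma)$-systems with Landau-Ginzburg interactions

In this section we formulate the problem, state our results, and collect the facts about N=2 representations that we need.

Let $\mathcal V$ be the vacuum Fock space of $n$ first-order systems,

$$\beta_i(z)\gamma_j(w)\sim-\frac{\delta_{ij}}{z-w},\qquad b_i(z)c_j(w)\sim\frac{\delta_{ij}}{z-w}.\tag{2.1}$$

Let $W(\beta)$ be a polynomial with an isolated critical point, quasi-homogeneous of weight one for rational weights $0<\omega_i\le\frac12$. We call $d$ the least common denominator of the $\omega_i$.

The interaction of [3] is the product of $\sum b_i\partial_iW$ with a right-moving counterpart. The failure of a left-moving field to be holomorphic is then measured by its variation under the nilpotent charge

$$Q=\oint\sum_i b_i\,\partial_iW(\beta),\tag{2.2}$$

where $\oint$ denotes the residue. As shown in [3], the currents

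$$J=\sum_i\big[(\omega_i-1)b_ic_i+\omega_i\beta_i\gamma_i\big],\quad G^-=\sum_i\gamma_ib_i,\quad G^+=\sum_i\big[(1-\omega_i)c_i\partial\beta_i-\omega_i\beta_i\partial c_i\big]\tag{2.3}$$

are conserved. Up to normalization they generate an N=2 algebra with central charge $3\hat c$, where $\hat c=\sum_i(1-2\omega_i)$.

Besides $L_0$ and $J_0$ there is a third grading $\kappa$:

| | $\beta_i$ | $b_i$ | $\gamma_i$ | $c_i$ |
|---|---|---|---|---|
| $L_0$ | $\omega_i/2$ | $(1+\omega_i)/2$ | $1-\omega_i/2$ | $(1-\omega_i)/2$ |
| $J_0$ | $\omega_i$ | $\omega_i-1$ | $-\omega_i$ | $1-\omega_i$ |
| $\kappa$ | $\omega_i$ | $\omega_i$ | $-\omega_i$ | $-\omega_i$ |

The N=2 algebra preserves $\kappa$, while $Q$ raises it by one. We write $H^\kappa(W)$ for the cohomology and set

$$\mathcal A(W)=H^0(W).\tag{2.4}$$

In the LG model, $\kappa$ is the right-moving $U(1)$ charge and $\kappa/2$ the right-moving dimension [4,5]. Thus $\mathcal A(W)$ is the algebra of holomorphic currents. Our proofs use only the definition (2.4).

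All dimensions below are taken at fixed $L_0$ and $J_0$, where $\mathcal V$ is finite-dimensional. The matrix of $Q$ is linear in the coefficients of $W$ and is defined over $\mathbb Q$. For given weights, $\dim H^\kappa(W)$ is therefore smallest when $W$ is *generic*, by which we mean that the coefficients of all monomials of weight one are algebraically independent over $\mathbb Q$.

Let $\mathbb V$ be the universal N=2 vacuum module and $\sigma^k$ the spectral flow by $k$ units. For $\hat c>1$ we call $W$ *minimal* if

$$H^\kappa(W)=0\ \ \text{for }\kappa<0,\qquad \mathcal A(W)\cong\bigoplus_{k\in d\mathbb Z}\sigma^k\mathbb V.\tag{2.5}$$

We will see in Section 3 that $\mathcal A(W)$ can never be smaller than this. Our results are the following.

**(A)** *Let $n\ge4$ and let $d_i\ge2$ be integers with $\sum_i1/d_i=1$. Then*

$$W=\sum_{i=1}^n\beta_i^{d_i}-s\,\beta_1\beta_2\cdots\beta_n\tag{2.6}$$

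*is minimal for every transcendental $s$.*

**(B)** *A generic homogeneous potential of degree $d\ge3$ in $n\ge n_0(d)$ variables is minimal, where*

$$n_0(3)=6,\qquad n_0(4)=4,\qquad n_0(d)=\begin{cases}d,& d\ge5\text{ odd},\\ d/2,& d\ge6\text{ even}.\end{cases}\tag{2.7}$$

**(C)** *Enlarge a system of weights $1/d_i$ as in (A) by any number of weights $1/e$, where each $e\ge3$ divides one of the $d_i$. A generic potential with these weights is minimal.*

We need four facts about representations.

(i) For $\hat c>1$ the module $\mathbb V$ is irreducible [16].

(ii) Let $\mathbb M_\rho$ be the Verma module of a chiral primary state of charge $\rho$. It is freely generated by all negative modes except $G^+_{-1/2}$. It is irreducible for $\hat c>1$ and $0<\rho<\hat c$. Indeed, by [17] it is irreducible if the $\widehat{sl}(2)$ Verma module of level $u-2$ and highest weight $u\rho$ is, where $u=2/(1-\hat c)<0$. By [18] the latter is reducible only if $u\rho+1+au$ with $a\ge0$, or $-u\rho-1+au$ with $a\ge1$, is a positive integer for some integer $a$. In our range all these numbers are less than one.

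(iii) For $\hat c>1$, different integral spectral flows of a highest weight module are inequivalent. Otherwise the module would contain states with $J_0\sim k\hat c$ and $L_0\sim k^2\hat c/2$ for arbitrarily large $k$. But the Fermi statistics of $G^\pm$ forces $L_0\ge J_0^2/2-O(|J_0|)$.

(iv) For one variable and $W=y^e$, the cohomology is the direct sum of the irreducible modules generated by $y^l$, $0\le l\le e-2$, placed in degree $\kappa=l/e$ ([6], Theorem 3.1).

## 3. Bosonization and spectral flow

In this section we rewrite the cohomology in terms of free bosons and prove the lower bound on $\mathcal A(W)$. The complexes and the method of comparing them are due to Borisov [11]. We give the comparison in the form needed here.

Take $2n$ chiral bosons with vertex operators $x^\mu$ and $\tau^\nu$, $\mu,\nu\in\mathbb Z^n$, and $n$ pairs of fermions. The only nontrivial contractions are

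$$x^\mu(z)\tau^\nu(w)=(z-w)^{\mu\cdot\nu}:x^\mu(z)\tau^\nu(w):\ ,\qquad \Phi_i(z)\Psi_j(w)\sim\frac{\delta_{ij}}{z-w}.\tag{3.1}$$

We write $e_i$ for the standard basis of $\mathbb Z^n$, $x_i=x^{e_i}$, $\tau_i=\tau^{e_i}$ and $|\nu|=\sum\nu_i$. Let $\mathcal F(A,B)$ be the direct sum of the Fock spaces with $\mu\in A$ and $\nu\in B$. The first-order fields are

$$\beta_i=x_i,\qquad b_i=\Phi_ix_i,\qquad c_i=\Psi_ix_i^{-1},\qquad \gamma_i=(\partial\log\tau_i-\Phi_i\Psi_i)\,x_i^{-1}.\tag{3.2}$$

For $v\in\mathbb Z_{\ge0}^n$ we define the mutually anticommuting charges

$$D_v=\oint(v\cdot\Phi)\,x^v,\qquad E_i=\oint\Psi_i\tau_i,\qquad E=\sum_iE_i.\tag{3.3}$$

If $W=\sum a_v\beta^v$, then $Q$ is the restriction of $D=\sum a_vD_v$.

Let $\ell$ be the oscillator level, with fermions of dimension $\frac12$, and let $f$ be the number of $\Psi$'s minus the number of $\Phi$'s. The three gradings become

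$$L_0=\ell+\mu\cdot\nu+\tfrac12(\omega\cdot\mu+|\nu|),\qquad J_0=\omega\cdot\mu-|\nu|+f,\qquad \kappa=\omega\cdot\mu+|\nu|.\tag{3.4}$$

The charge $E_i$ is the zero mode of the field $\eta$ in the usual bosonization of a $(\beta,\gamma)$-system. For a single system one has $\mathcal F(\mathbb Z,0)=\mathcal V[\beta^{-1}]$ and the exact sequence [19,11]

$$0\to\mathcal V\to\mathcal F(\mathbb Z,0)\xrightarrow{E}\mathcal F(\mathbb Z,1)\xrightarrow{E}\mathcal F(\mathbb Z,2)\to\cdots.\tag{3.5}$$

We claim that, for the differential $D+E$, all the inclusions

$$\mathcal V\ \subset\ \mathcal F(\mathbb Z^n,\mathbb Z_{\ge0}^n)\ \subset\ \mathcal F(\mathbb Z^n,\mathbb Z^n)\ \supset\ \mathcal F(\mathbb Z^n_{\ge0},\mathbb Z^n)\tag{3.6}$$

induce isomorphisms in cohomology. For the first inclusion this follows from (3.5).

For the second, lower the bounds on the components of $\nu$ one unit at a time. In each successive quotient some $\nu_i$ is fixed, and the differential is $D+\sum_{j\ne i}E_j$. Since the critical point is isolated, $\beta_i^p=\sum_jg_j(\beta)\,\partial_jW$ for some $p$ and some polynomials $g_j$. The field $\beta_i^{-p}\sum_jg_jc_j$ is annihilated by $E_j$ for $j\ne i$, and $D$ maps it to the identity. Its $z^0$ coefficient is thus a contracting homotopy of the quotient.

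For the third, lower the bounds on $\mu$ in the same way. In each quotient some $\mu_i$ is fixed, so only the $D_v$ with $v_i=0$ act. These annihilate $\Phi_i\tau_i^{-1}$, which $E$ maps to the identity. The quotient is again contractible. Since cohomology commutes with increasing unions, the claim follows.

We now bosonize the fermions as well. The current $J$ then corresponds to a vector $\mathbf j$ of norm $\hat c$, with components $\mu=-(1,\dots,1)$ and $\nu=\omega$ and with integral fermionic components. Hence $d\,\mathbf j$ is a lattice vector. Let $S$ be the lattice translation by $d\,\mathbf j$, acting on $\mathcal F(\mathbb Z^n,\mathbb Z^n)$.

The integrands of $D$ and $E$ are sums of odd exponentials of $J$-charge zero, so $S$ commutes with $D+E$ up to an overall sign. By (3.4) it preserves $\kappa$. Conjugation by $S$ is the spectral flow of (2.3) by $d$ units. Therefore

$$H^\kappa(W)\cong\sigma^dH^\kappa(W).\tag{3.7}$$

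The vacuum is the only state of $\mathcal V$ with $L_0=0$, so its class is nonzero. For $\hat c>1$, the class of $S^k|0\rangle$ generates a copy of $\sigma^{kd}\mathbb V$ by (i), and the sum of these copies is direct by (iii). We conclude that

$$\mathcal A(W)\ \supset\ \bigoplus_{k\in d\mathbb Z}\sigma^k\mathbb V\tag{3.8}$$

for every $W$. The right-hand side is the algebra generated by (2.3) and the two exponentials $S^{\pm1}|0\rangle$.

To prove (2.5) it is thus enough to bound dimensions from above. In particular, *if one potential with given weights is minimal, so is every generic potential with those weights.*

## 4. Calabi-Yau potentials at infinite coupling

In this section we prove (A), together with the case $d=3$, $n=6$ of (B). We send the marginal couplings to infinity in the last complex of (3.6), compute the limit geometrically, and show that the limit bounds the cohomology at finite coupling.

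The two cases can be treated together. Let $\omega_i=1/d_i$, and divide the indices into $r$ blocks $I_a$ with $\sum_{i\in I_a}\omega_i=1$. Put $m_a=\sum_{i\in I_a}e_i$. Subdivide the positive orthant into the cones generated by all the $m_a$ and by all the $d_ie_i$ except one from each block.

For (A) we take $r=1$ and call this fan $\Sigma$. For the cubic we take $I_1=\{1,2,3\}$ and $I_2=\{4,5,6\}$, and obtain $\Sigma$ by two further stellar subdivisions, at $2e_3+e_4$ and $e_3+2e_4$.

Let $R$ be the set of generators just listed. They all satisfy $\omega\cdot v=1$. Every maximal cone is simplicial and has all the $m_a$ among its generators. For each maximal cone and each $a$ there is an index $i_a\in I_a$ such that

$$v\cdot e_{i_a}=0\quad\text{for every generator }v\ne m_a\text{ of the cone}.\tag{4.1}$$

Choose a convex function $h$ on the orthant, integral on lattice points, whose maximal domains of linearity are the maximal cones. Before the stellar subdivisions one can take $h(\mu)=-\sum_a\min_{i\in I_a}\mu_i$, and stellar subdivision preserves the existence of such a function. We normalize it by $h(d_ie_i)=0$, so that $h(v)<0$ for the other $v\in R$. The potential

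$$W_t=\sum_{v\in R}t^{h(v)}\beta^v\tag{4.2}$$

tends to the Fermat potential as $t\to\infty$. It therefore has an isolated critical point for transcendental $t$. For $r=1$ it is (2.6) with $s=-1/t$.

By (3.6), $H(W_t)$ is computed by $\mathcal C=\mathcal F(\mathbb Z^n_{\ge0},\mathbb Z^n)$. After rescaling the states of momentum $\mu$ by $t^{h(\mu)}$, the differential becomes $D(t)+E$, where on these states

$$D(t)=\sum_{v\in R}t^{\,h(\mu)+h(v)-h(\mu+v)}\,D_v.\tag{4.3}$$

The exponent is non-negative, and it vanishes exactly when $\mu$ and $v$ lie in a common cone. Thus we may set $t=0$.

*The cohomology at $t=0$.* Let $K$ be an intersection of maximal cones. The states with $\mu\notin K$ form a subcomplex. The quotient is $\mathcal C_K=\mathcal F(K\cap\mathbb Z^n,\mathbb Z^n)$, with differential $\sum_{v\in R\cap K}D_v+E$. The Čech sequence over maximal cones,

$$0\to\mathcal C\to\bigoplus\mathcal C_K\to\bigoplus\mathcal C_{K\cap K'}\to\cdots,\tag{4.4}$$

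is exact, because at fixed $\mu$ it is the augmented cochain complex of a simplex.

Let $u_1,\dots,u_k$ be the generators of $K$, and complete them to the generators $u_1,\dots,u_n$ of a maximal cone. Introduce coordinates $y_\alpha$ on $U_K=\mathbb C^k\times(\mathbb C^*)^{n-k}$ by

$$\tau_i=\prod_\alpha y_\alpha^{\,u_\alpha\cdot e_i}.\tag{4.5}$$

The finite group $G_K=\mathbb Z^n/\langle u_1,\dots,u_n\rangle$ acts on $U_K$, and its invariant Laurent monomials are the $\tau^\nu$. The quotients $U_K/G_K$ are the charts of a toric orbifold $Y$.

We denote by $\Omega^{\rm ch}$ the chiral de Rham complex [14]. In any coordinates it is the first-order system with fields $y_\alpha,\mathrm dy_\alpha,\iota_\alpha,\gamma_\alpha$ in the roles of $\beta,b,c,\gamma$.

Every lattice point of $K$ can be written uniquely as

$$\mu=\theta+\sum_{\alpha\le k}l_\alpha u_\alpha,\qquad l_\alpha\in\mathbb Z_{\ge0},\qquad \theta=\sum_{\alpha\le k}\theta_\alpha u_\alpha,\quad 0\le\theta_\alpha<1.\tag{4.6}$$

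This splits (4.4) into finitely many sectors labelled by $\theta$.

For $\theta=0$ we apply (3.5) with the roles of $\mu$ and $\nu$ exchanged. The $D(0)$-cohomology of this sector of $\mathcal C_K$ is $\Omega^{\rm ch}(U_K)^{G_K}$, placed at $\mu=0$. The identification is compatible with changes of chart ([11], Sections 6 and 7). Translation by $\theta$ commutes with the $D_v$, so the sector $\theta$ gives the same space, placed at $\mu=\theta$. By (3.1), $E$ acts on it as

$$E^\theta=\sum_i\pm\oint z^{\theta\cdot e_i}\,\mathrm d\tau_i(z),\tag{4.7}$$

where the signs come from the lattice cocycle and are absent for $\theta=0$.

By (4.1), the coordinate belonging to $m_a$ is $p_a=\tau_{i_a}$. Moreover

$$w\equiv\sum_i\tau_i=\sum_ap_aF_a,\qquad F_a=1+\sum_{i\in I_a,\ i\ne i_a}\tau_i/\tau_{i_a},\tag{4.8}$$

where the $F_a$ are polynomials in the remaining coordinates. The number $|\nu|$ is the weight under a common rescaling of the $p_a$.

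At a common zero of the $F_a$, each $F_a$ has a nonvanishing term $\tau_i/\tau_{i_a}$ with $i\neq i_a$. The regular vector field $\tau_i\,\partial/\partial\tau_i$ extracts this term and annihilates the other $F$'s. Hence the $\mathrm dF_a$ are independent there. This remains true if non-constant terms are deleted or their signs are changed.

The locus $p_1=\dots=p_r=0$ in $Y$ is compact, since $\sum m_a$ lies in the interior of the orthant. Thus

$$X=\{p_a=F_a=0,\ a=1,\dots,r\}\subset Y\tag{4.9}$$

is a compact orbifold of dimension $n-2r=\hat c$. We show in Appendix A that the cohomology of $E^0=\oint\mathrm dw$ lies at $|\nu|=0$ and equals $\Omega^{\rm ch}_X$.

For $\theta\ne0$ we use the non-negative grading $g=\ell-f/2+|\nu|$ of $\Omega^{\rm ch}(U_K)$. It assigns $1$ to $p_a,\mathrm dp_a$ and $0$ to their conjugates. For the other coordinates it assigns $0$ to $y_\alpha,\mathrm dy_\alpha$ and $1$ to their conjugates. Each derivative adds $1$.

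The $i$-th term of (4.7) lowers $g$ by $\theta\cdot e_i\ge0$. By (4.1), the integer $\theta\cdot e_{i_a}$ is the coefficient of $m_a$ in $\theta$, and so it vanishes. The part of $E^\theta$ that preserves $g$ is therefore obtained from (4.8) by deleting non-constant terms of the $F_a$, up to signs. By Appendix A its cohomology lies at $|\nu|=0$. Induction on $g$ gives the same conclusion for $E^\theta$.

A sector $\theta\ne0$ of $\mathcal C_K$ thus has cohomology only in degree $\kappa=\omega\cdot\theta>0$. Since the Čech degree in (4.4) is non-negative and adds to $\kappa$, we find

$$H^\kappa\big(\mathcal C,D(0)+E\big)=0\ \ (\kappa<0),\qquad H^0\big(\mathcal C,D(0)+E\big)=H^0(X,\Omega_X^{\rm ch}).\tag{4.10}$$

At $\mu=0$ and $|\nu|=0$, the gradings (3.4) reduce to $L_0=\ell$ and $J_0=f$. These are the standard N=2 gradings of $\Omega^{\rm ch}_X$.

*Comparison with $t\ne0$.* The space $\mathcal C$ is infinite-dimensional even at fixed $(L_0,J_0,\kappa)$, so semicontinuity needs an argument.

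We first check that $H(\mathcal C,D(0))$ is finite-dimensional at fixed $(L_0,J_0,\kappa)$. In the sector $\theta$ it is the Čech cohomology of the spaces $\Omega^{\rm ch}(U_K)^{G_K}$ with $\theta\in K$. The Čech degree is bounded, so only finitely many values of $|\nu|$ occur. By (3.4),

$$L_0-\tfrac12J_0=g+\theta\cdot\nu.\tag{4.11}$$

In this grading $p_a$ and $\mathrm dp_a$ have weight $1$. Their conjugates have weight $0$, but their number is bounded at fixed $|\nu|$. The other $y_\alpha,\mathrm dy_\alpha$ have weight $\theta_\alpha$, and their conjugates have weight $1-\theta_\alpha>0$.

Hence only the undifferentiated coordinates $y_\alpha\ne p_a$ with $\theta_\alpha=0$ can occur to unbounded powers. The sheaves in question therefore have finite filtrations whose quotients are coherent sheaves on the compact locus where all $p_a$, and all $y_\alpha$ with $\theta_\alpha>0$, vanish. Their cohomology is finite-dimensional.

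Now fix $L_0$ and $J_0$, and work over the local ring $\mathcal O=\mathbb Q[t]_{(t)}$. For each $\nu$, the differential $D(t)$ defines a complex graded by $\omega\cdot\mu\ge0$, whose terms are free $\mathcal O$-modules of finite rank. By the Smith normal form it is the sum of a contractible complex and a complex whose differential is divisible by $t$. The ranks of the second summand are the dimensions of the $D(0)$-cohomology.

We eliminate the contractible summands by the homological perturbation lemma [20], treating $E$ as the perturbation. The perturbation series terminates on every vector, because the homotopy lowers $\omega\cdot\mu$ by one while $E$ preserves it. Thus $(\mathcal C,D(t)+E)$ is homotopy equivalent over $\mathcal O$ to a complex of free modules which, by the finiteness just proved, has finite rank in each degree. Ordinary semicontinuity now gives, for transcendental $t$,

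$$\dim H^\kappa(W_t)\ \le\ \dim H^\kappa\big(\mathcal C,D(0)+E\big).\tag{4.12}$$

*The orbifold $X$.* Replacing $\mathbb Z^n$ by the sublattice spanned by $R$ presents $X$ as a quotient $X'/G$ by a finite group.

For (A), homogeneous coordinates on $Y$ give $\tau_i=p\,z_i^{d_i}$, and

$$X'=\Big\{\sum_iz_i^{d_i}=0\Big\}\subset\mathbb P(d/d_1,\dots,d/d_n).\tag{4.13}$$

For the cubic, the fan before the stellar subdivisions gives the product of the curves $z_1^3+z_2^3+z_3^3=0$ and $z_4^3+z_5^3+z_6^3=0$. Adding $2e_3+e_4$ to the lattice divides this product by $(z_3,z_4)\mapsto(\zeta^2z_3,\zeta z_4)$, with $\zeta^3=1$. The two new rays resolve the nine resulting $A_2$ points, so $X'$ is a smooth Kummer K3 surface.

In both cases $G$ acts by multiplying the $z_i$ by $d_i$-th roots of unity. It multiplies the holomorphic volume form by the product of these roots, which is a character of order $d$. We show in Appendix B that consequently

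$$H^0(X,\Omega^{\rm ch}_X)=H^0(X',\Omega^{\rm ch}_{X'})^G\ \subset\ \bigoplus_{k\in d\mathbb Z}\sigma^k\mathbb V.\tag{4.14}$$

The upper bound given by (4.10), (4.12) and (4.14) coincides with the lower bound (3.8). Hence $W_t$ is minimal. This proves (A), and (B) for cubics in six variables.

## 5. Coupling to further minimal models and explicit results

In this section we show that minimality persists when a minimal model is coupled to the theory, and we deduce (B) and (C). The precise statement is the following.

*Let $W_1(\beta)$ be minimal, and let $e\ge3$ divide $d$. Let $P(\beta)$ have weight $2/e$ and be nonzero in the Jacobian ring of $W_1$. Then*

$$W=W_1(\beta)+y^e+\epsilon\,P(\beta)\,y^{e-2}\tag{5.1}$$

*is minimal for all but countably many $\epsilon$.*

Put $\phi_1=P$, $\phi_2=y^{e-2}$ and $\psi_a=G^-_{-1/2}\phi_a$. The BRST charge of (5.1) is $Q_0+\epsilon\,\delta$, with

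$$\delta=\oint(\psi_1\phi_2+\phi_1\psi_2).\tag{5.2}$$

By (iv) and the Künneth formula, $Q_0$ has no cohomology in negative degree, and

$$H^0(Q_0)=\bigoplus_{k\in d\mathbb Z}\sigma^k\mathbb V_1\otimes\mathbb L.\tag{5.3}$$

Here $\mathbb V_1$ is the N=2 vacuum module of the first factor and $\mathbb L$ is the irreducible vacuum module of the minimal model.

At fixed $L_0$ the complex is finite-dimensional. For all but finitely many $\epsilon$, its cohomology is therefore no larger than the cohomology of $\delta$ acting on $H(Q_0)$. It remains to compute the kernel of $\delta$ on (5.3).

The states with $L_0=J_0/2$ form the Koszul complex of the $\partial_iW_1$, so $\phi_1$ is a nonzero chiral primary class. Its charge is $\rho=2/e<1$. By (ii) it generates the full Verma module $\mathbb M_\rho$. The operator $\delta$ maps $\mathbb V_1\otimes\mathbb L$ into $\mathbb M_\rho\otimes\mathbb L'$, where $\mathbb L'$ is generated by $\phi_2$.

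The translation $S$ of Section 3 is a product of translations in the two factors. It commutes with $\delta$ up to sign and shifts $k$ in (5.3) by $d$. Hence $\delta$ maps the $k$-th summand into $\sigma^k\mathbb M_\rho\otimes\mathbb L'$. These targets are linearly independent by (ii) and (iii). The kernel is therefore the direct sum of the $S$-translates of its $k=0$ part.

To find this part, let $\mathfrak n$ be the Lie superalgebra spanned by $L_{-l}$ ($l\ge2$), $J_{-l}$ ($l\ge1$) and $G^\pm_{-l}$ ($l\ge\frac32$). Both $\mathbb V_1$ and $\mathbb M_\rho$ are free over $U(\mathfrak n)$:

$$\mathbb V_1=U(\mathfrak n)|0\rangle,\qquad \mathbb M_\rho=U(\mathfrak n)\otimes B,\qquad B=\operatorname{span}\{L_{-1}^a\phi_1,\ L_{-1}^a\psi_1\}_{a\ge0}.\tag{5.4}$$

The tensor product of a free module with any module is free for the diagonal action. Thus $\mathbb V_1\otimes\mathbb L$ is freely generated by $|0\rangle\otimes\mathbb L$, and $\mathbb M_\rho\otimes\mathbb L'$ is freely generated by $B\otimes\mathbb L'$.

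The operator $\delta$ commutes, in the graded sense, with the diagonal action. Writing $\phi_{(a)}=\oint z^a\phi(z)$, we have

$$\delta\big(|0\rangle\otimes v\big)=\sum_{a\ge0}\frac1{a!}\Big(L_{-1}^a\psi_1\otimes\phi_{2(a)}v+L_{-1}^a\phi_1\otimes\psi_{2(a)}v\Big).\tag{5.5}$$

So $\delta$ maps the space of free generators into the space of free generators. The vectors spanning $B$ are linearly independent, and it follows that

$$\ker\delta\,\big|_{k=0}=U(\mathfrak n)\big(|0\rangle\otimes Z\big),\qquad Z=\{v\in\mathbb L:\ \phi_{2(a)}v=\psi_{2(a)}v=0\ \text{ for all }a\ge0\}.\tag{5.6}$$

We claim that $Z$ is spanned by the vacuum. The commutators of $G^\pm_{1/2}$ and $J_1$ with the modes in (5.6) are combinations of the same modes. Hence these three operators preserve $Z$. They also generate all positive modes of the N=2 algebra.

Suppose that $v\in Z$ is a nonzero vector of least positive dimension. Since $\mathbb L$ is irreducible, one of the three operators does not annihilate $v$, and it must map $v$ to a multiple of the vacuum. So $v$ has dimension at most one, which forces $v\propto J_{-1}|0\rangle$. But $\phi_{2(0)}J_{-1}|0\rangle=-(1-2/e)\phi_2\ne0$. This proves the claim.

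The kernel of $\delta$ on (5.3) is therefore $\bigoplus_{k\in d\mathbb Z}\sigma^k\mathbb V$ for the diagonal N=2 algebra. Together with (3.8), this shows that (5.1) is minimal.

We can now prove (B). We first need a minimal potential in $n_0(d)$ variables. For $d=3$ one was found in Section 4. For $d=4$ and for odd $d\ge5$ we use (A) with all $d_i=d$.

For even $d\ge6$ we use (A) with $d/2$ variables of degree $d$ and one of degree $2$. Completing the square in the last variable is a quasi-homogeneous change of coordinates, which acts on $\mathcal V$ by an automorphism preserving the three gradings [14]. A square has one-dimensional cohomology by (iv), so it can be dropped. This leaves the minimal potential

$$W=\sum_{i=1}^{d/2}\beta_i^d-\frac{s^2}{4}\prod_{i=1}^{d/2}\beta_i^2.\tag{5.7}$$

We then add variables one at a time by (5.1), with $e=d$. The graded dimensions of the Jacobian ring depend only on the weights, so the existence of $P$ can be checked at the Fermat point. There $P=\beta_1\beta_2$ is nonzero. This proves (B).

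For (C), let $e$ divide $d_i$. The monomial $\beta_i^{2d_i/e}$ is nonzero in the Fermat ring unless $e=d_i=3$. In that case the condition $\sum_k1/d_k=1$ implies that $3$ divides some other $d_k$, and we use $\beta_i\beta_k^{d_k/3}$. The same induction proves (C).

In all these cases the currents are counted by

$$\operatorname{Tr}_{\mathcal A(W)}q^{L_0}\xi^{J_0}=\sum_{k\in d\mathbb Z}q^{\hat ck^2/2}\,\xi^{\hat ck}\prod_{l\ge1}\frac{(1+\xi q^{l+k+1/2})(1+\xi^{-1}q^{l-k+1/2})}{(1-q^l)(1-q^{l+1})}.\tag{5.8}$$

The first current outside the N=2 algebra has spin

$$\tfrac12\big[\hat c\,d^2-(d-1)^2\big].\tag{5.9}$$

As an example, consider the quintic

$$W=\beta_1^5+\dots+\beta_5^5-s\,\beta_1\beta_2\beta_3\beta_4\beta_5,\tag{5.10}$$

the $c=9$ analogue of the torus potential studied in [3]. At $s=0$ it has five commuting N=2 algebras. For transcendental $s$, only the diagonal one remains below spin $59/2$, and (5.8) gives the currents at all higher spins. At any fixed spin, further currents can occur only for finitely many values of $s$, all of them algebraic.

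Some hypothesis on the weights is necessary. For instance, $\beta_1^3+\beta_2^7$ has $c>3$ but no marginal coupling, and its algebra is a product of two minimal models. We do not expect the bounds (2.7) to be optimal, but our method needs a Calabi-Yau subsystem to start the induction. The homogeneous potentials with $c>3$ and $n<n_0(d)$ remain open.

## Appendix A

### Reduction of the BRST complex to the critical locus

Let $Z$ be a smooth affine variety, and let $F_1,\dots,F_r$ be functions on $Z$ whose differentials are independent along their common zero set $X$. Let $w=\sum p_aF_a$ on $Z\times\mathbb C^r$. We show that the cohomology of $\oint\mathrm dw$ on $\Omega^{\rm ch}(Z\times\mathbb C^r)$ is canonically $\Omega^{\rm ch}(X)$ and has weight zero under the rescaling of the $p_a$. For $r=1$ this is proved in Section 5 of [11], whose local computation we follow.

Fix the gradings $g$ and $f-|\nu|$, which the differential preserves. We obtain a bounded complex of sheaves on $Z$, each having a finite filtration with coherent quotients. Such sheaves have no higher cohomology on an affine variety, and the same holds for the graded pieces of $\Omega^{\rm ch}_X$. It is therefore enough to argue locally on $Z$.

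Where some $F_a$ is invertible, the differential maps $F_a^{-1}\iota_{p_a}$ to the identity. The complex is acyclic there.

Near $X$ we complete the $F_a$ to local coordinates $(z_j,F_a)$. The differential annihilates the fields of the $z_j$ systems. Up to signs, it acts on the others by

$$\iota_{p_a}\mapsto F_a,\qquad \iota_{F_a}\mapsto p_a,\qquad \gamma_{p_a}\mapsto\mathrm dF_a,\qquad \gamma_{F_a}\mapsto\mathrm dp_a.\tag{A.1}$$

All creation modes of the $(p_a,F_a)$ systems are thus paired into Koszul and polynomial de Rham complexes. The cohomology is the first-order system of the $z_j$, with coefficients restricted to $X$. It has weight zero.

Under this isomorphism a function goes to its restriction to $X$. A field $\iota_v$, where $v$ is a vector field of weight zero annihilating $w$, goes to $\iota_{v|_X}$. The isomorphism also commutes with the chiral de Rham differential, which produces $\mathrm dz_j$ from $z_j$ and $\gamma_j$ from $\iota_j$. These properties determine it and do not involve coordinates. The local isomorphisms therefore glue, and they are equivariant under the groups $G_K$.

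## Appendix B

### Global sections of the chiral de Rham complex on a Calabi-Yau orbifold

Here we prove (4.14). For manifolds with holonomy $SU(\hat c)$ the required result is in [12,13]. Since (4.13) is in general an orbifold, we give an argument that uses only the following algebraic theorem of Linshaw and Song ([13], Section 4).

*In $\hat c\ge2$ first-order systems $(z_j,\mathrm dz_j,\iota_j,\gamma_j)$, the fields invariant under all divergence-free polynomial vector fields are generated by the N=2 algebra of central charge $3\hat c$ and the two fields $\mathrm dz_1\cdots\mathrm dz_{\hat c}$ and $\iota_1\cdots\iota_{\hat c}$.*

We first check that $X'$ has a Ricci-flat Kähler metric with holonomy $SU(\hat c)$. This is standard for the Kummer surface. The orbifold (4.13) has trivial canonical bundle, and it is the quotient by a circle of the link of an isolated singularity in $\mathbb C^n$. This link is $(n-3)$-connected [21]. Hence $X'$ is simply connected as an orbifold, and it has $b_2=1$ for $n\ge5$.

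By [22], $X'$ is then a product of Ricci-flat orbifolds with holonomy $SU$ or $Sp$, each of dimension at least two. For $n=4$ there is one factor, with holonomy $SU(2)$. For $n\ge5$ the condition $b_2=1$ leaves one factor and excludes $Sp$.

Let $\mathcal P\to X'$ be the bundle of formal volume-preserving coordinate systems. Its structure group is $SL(\hat c)\ltimes\mathcal U$, with $\mathcal U$ pro-unipotent. The Lie algebra of $\mathcal U$ consists of the divergence-free vector fields vanishing to second order. Its graded pieces are irreducible $SL(\hat c)$-modules, and they are generated by the quadratic piece $\mathfrak u_1$. In particular, the abelianization of $\mathcal U$ is $\mathfrak u_1$.

Let $\mathcal R$ be the algebra of holomorphic functions on $\mathcal P$ that depend on a finite jet and are polynomial along the fibres. We claim that

$$\mathcal R=\mathbb C.\tag{B.1}$$

The $\mathcal U$-invariant functions are components of holomorphic tensor fields. These are parallel by Bochner's theorem. Since the holonomy is Zariski dense in $SL(\hat c)$, their components are constant. Thus $\mathcal R^{\mathcal U}=\mathbb C$.

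If $\mathcal R\ne\mathbb C$, unipotence gives a nonzero $\mathcal U$-invariant in $\mathcal R/\mathbb C$. This is a function that $\mathcal U$ shifts by a nonzero additive character. The characters arising in this way form a submodule of $\mathfrak u_1^*$, and hence all of it. By complete reducibility we obtain an $SL(\hat c)$-equivariant map $\mathcal P\to\mathfrak u_1$ on which $\mathcal U$ acts by translation.

The zero set of this map assigns a 2-jet of coordinates to each unimodular frame. In other words, it is a holomorphic connection on the tangent bundle. The real Chern classes of $X'$ then vanish [23]. But a Ricci-flat Kähler metric with $c_2=0$ is flat, which contradicts the holonomy. This proves (B.1).

Now take a global section of $\Omega^{\rm ch}_{X'}$. Its Taylor coefficients in a volume-preserving coordinate system belong to $\mathcal R$, because the transition formulas of [14] are polynomial in the jets of such coordinate changes. By (B.1), the section has the same constant coefficients in all these coordinate systems. It is therefore invariant under all divergence-free vector fields, and the theorem quoted above applies.

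Write $J=\partial\varphi$, so that the two additional generators are $e^{\pm\varphi}$. Their modes are lattice translations multiplied by modes of $J$. The sum of the N=2 modules generated by the states $e^{k\varphi}$ is thus stable under all the generators, and

$$H^0(X',\Omega^{\rm ch}_{X'})\ \subset\ \bigoplus_{k\in\mathbb Z}\sigma^k\mathbb V.\tag{B.2}$$

The N=2 currents are unchanged when the volume form is multiplied by a constant, so $G$ fixes them. On $e^{k\varphi}$ the group acts by the $k$-th power of a character of order $d$. Taking invariants in (B.2) gives (4.14).
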